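\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{{\mathbb C}P^n}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\ka}{K\"ahler }
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{qu}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The log term and local rigidity]{A short proof of local rigidity for the log term of the Szeg\"o kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

The singularity of the Szeg\"o kernel of a strongly pseudoconvex boundary consists of a pole and a logarithm. On the sphere the logarithm is absent, and one may ask how far its absence determines the boundary. For the Bergman kernel of a domain this is the Ramadanov Conjecture~\cite{Ra}. For a circle bundle, the question leads to a nonlinear partial differential equation for a \ka metric on the base.

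In this paper, we give a short proof of the theorem of Lu and Tian~\cite{LT} that the Fubini--Study metric is locally rigid for this problem. The proof reduces the theorem to one linear inequality in $L^2$.

We work in the following setting. Let $(L,h)$ be a positive Hermitian line bundle over a compact complex manifold $M$ of dimension $n$, with \ka form $\omega_h=-\bb\pa\bar\pa\log h$. All metrics are smooth. Let $p:L^*\to M$ be the dual bundle, $D$ its open unit disk bundle, and $X=\pa D$. Give $X$ the measure $\frac1{n!}p^*\omega_h^n\wedge d\theta$, and let $\Pi$ be its Szeg\"o kernel, extended to $D\times D$. By Boutet de Monvel and Sj\"ostrand~\cite{BS}, there are $\alpha,\beta\in C^\infty(\overline D)$ such that
\begin{equation}\label{sing}
\Pi(x,x)=\frac{\alpha(x)}{(1-|x|^2)^{n+1}}+\beta(x)\log(1-|x|^2),\qquad x\in D.
\end{equation}
The coefficient $\beta$ is the {\sl log term}. Whenever we assume that it vanishes, we shall use only that $\beta=0$ on $X$.

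Let $H$ be the hyperplane bundle of $\cp$. The curvature of its standard metric is the Fubini--Study form $\omega_{FS}$.

\begin{qu}[Lu--Tian~\cite{LT}]
Up to automorphisms of $\cp$, the form $\omega_{FS}$ is the only \ka form that arises as the curvature of a metric on $H$ with zero log term.
\end{qu}

Lu and Tian proved this for $n=1$, and Uccheddu~\cite{U} verified it for a family of metrics on $\C P^2$. Engli\v s and Zhang~\cite{EZ} showed that the log term also vanishes for the homogeneous bundles over compact Hermitian symmetric spaces, where $X$ need not be a sphere. For $n\geq2$ the conjecture appears to be open, and we do not settle it. Our subject is the local statement, which is the main theorem of~\cite{LT}.

\begin{theorem}[Lu--Tian]\label{main}
For each $n$ there is an $\eps>0$ with the following property. Let $h$ be the standard metric on $H\to\cp$, and let $h'$ be a metric on $H$ with
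\[
\|h'/h-1\|_{C^{2n+4}}<\eps
\]
whose unit circle bundle has a Szeg\"o kernel with zero log term. Then $F^*\omega_{h'}=\omega_{FS}$ for some automorphism $F$ of $\cp$.
\end{theorem}

The proof in~\cite{LT} passes to the coefficients $a_k$ of the Tian--Yau--Zelditch expansion, which must vanish for $k>n$. It then has four parts. The highest order term of $a_k$ is found by peak sections, and this gives ellipticity and Schauder estimates. The expansion is shown to be differentiable with respect to the metric. The infinitesimal deformations are determined from the equations $a_k=0$, $k>n$. Finally, the metric is centrally positioned by a contraction argument, and compactness gives a contradiction.

Loi, Palmieri and Zuddas~\cite{LPZ} recently extended the theorem to Hermitian symmetric spaces of compact type with K\"ahler--Einstein polarizations. They follow the same scheme and quote the estimates of~\cite{LT}, replacing the third part by a study of the poles of the Berezin eigenvalues. Lu and Shi~\cite{LS} proved a counterpart for the Bergman kernel, using an elliptic reduction, the implicit function theorem and higher order obstructions.

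We keep the passage to $a_{n+1}$ and the idea of linearizing. Three observations replace the rest.
\begin{enumerate}
\item We take $u=h/h'$ as the unknown, and not its logarithm. The solutions that come from automorphisms then fill an open subset of a {\sl linear} space $V$. We compare $u$ with its orthogonal projection to $V$, so the metric never has to be moved into a special position.
\item By symmetry, the linearization $\cL$ of $a_{n+1}$ is determined by radial metrics at their center. There the Bergman potential is exactly the reciprocal of an integral in one variable. So no uniformity of the expansion is needed.
\item A two-term recursion gives $\cL$ in closed form, as a product of $n+2$ shifted Laplacians. This one formula shows both the ellipticity and the kernel. It yields an $L^2$ estimate that absorbs the nonlinear terms, with no bootstrapping and no compactness argument.
\end{enumerate}

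No result of~\cite{LT} is assumed. Besides~\eqref{sing} and textbook facts about the Laplacian of $\cp$, we quote only the expansion for a fixed metric and the local form of its coefficients (Theorems~\ref{zel} and~\ref{lu}). The earlier proofs start from these two results as well.

With one interpolation inequality added, the same argument needs no smallness of any derivative of the \ka form. This strengthening appears to be new.

\begin{theorem}\label{pinch}
Theorem~\ref{main} remains true, with another $\eps=\eps(n)>0$, if the bound on $h'/h-1$ is replaced by
\[
(1-\eps)\,\omega_{FS}\leq\omega_{h'}\leq(1+\eps)\,\omega_{FS}.
\]
\end{theorem}

The paper is arranged as follows. In \S2 we identify the boundary value of the log term with $a_{n+1}$. In \S3 we compute $\cL$, and in \S4 we prove Theorem~\ref{main}. The proof of Theorem~\ref{pinch} is in \S5, on which nothing else depends.

\section{Circle bundles with zero log term}

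In this section, $(L,h)\to M$ is any positive Hermitian line bundle as above. Let $\{S_i\}$ be an orthonormal basis of $H^0(M,L^m)$ with respect to $h^m$ and $\omega_h^n/n!$. The Bergman potential is the function $B_m=\sum_i|S_i|^2_{h^m}$ on $M$. Sections of $L^m$ correspond to the holomorphic functions on $D$ that are homogeneous of degree $m$ on the fibers. Decomposing the Hardy space under the circle action therefore gives
\begin{equation}\label{fourier}
2\pi\,\Pi(x,x)=\sum_{m\geq0}B_m(p(x))\,|x|^{2m},\qquad x\in D.
\end{equation}

We recall two published results.

\begin{theorem}[Zelditch~\cite{Z}, Catlin~\cite{C}]\label{zel}
There are smooth functions $a_0=1,a_1,a_2,\dots$ on $M$ such that, for every $k$,
\[
B_m=a_0m^n+a_1m^{n-1}+\cdots+a_km^{n-k}+O(m^{n-k-1})\qquad(m\to\infty).
\]
\end{theorem}

\begin{theorem}[Lu~{\cite[Theorem 1.1]{Lu}}]\label{lu}
The coefficient $a_k$ is a universal polynomial of weight $k$ in the components of the curvature $R$ of $\omega_h$ and its covariant derivatives. Here $\nabla^iR$ has weight $1+i/2$, and weights add under multiplication.
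\end{theorem}

The next proposition is the part of \cite[Theorem 2.3]{LT} that we need. The series~\eqref{fourier} is used in a similar way in~\cite{LMZ}, and the full relation between the log term and the $a_k$ is treated in~\cite{EXX,PS}.

\begin{prop}\label{log}
We have $2\pi\beta=-a_{n+1}\circ p$ on $X$. In particular, if the log term vanishes, then $a_{n+1}=0$.
\end{prop}

{\bf Proof.} Fix $x\in X$, and put $S(t)=2\pi\,\Pi(\sqrt t\,x,\sqrt t\,x)$ for $0<t<1$. At the point $p(x)$, the value of $B_m$ is a polynomial in $m$ plus $a_{n+1}/m+O(m^{-2})$. Since $\sum_m\binom{m+j}{j}t^m=(1-t)^{-j-1}$, formula~\eqref{fourier} gives
\[
S(t)=P_1\Big(\frac1{1-t}\Big)-a_{n+1}(p(x))\log(1-t)+O(1)\qquad(t\to1)
\]
for a polynomial $P_1$. On the other hand, \eqref{sing} and Taylor's formula at $t=1$ give
\[
S(t)=P_2\Big(\frac1{1-t}\Big)+2\pi\beta(x)\log(1-t)+O(1)
\]
for a polynomial $P_2$. The two logarithmic coefficients must agree.
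\qed

\section{The linearization on complex projective spaces}

From now on $M=\cp$, with homogeneous coordinates $Z=(Z_0,\dots,Z_n)$, and $h$ is the standard metric on $H$. We write $\omega=\omega_{FS}$ and $dV=\omega^n/n!$. The Laplacian is defined by $\Delta f\,\omega^n=n\bb\pa\bar\pa f\wedge\omega^{n-1}$.

The eigenvalues of $-\Delta$ are $k(k+n)$, $k\geq0$. The $k$-th eigenspace consists of the functions $P(Z,\bar Z)/|Z|^{2k}$ with $P$ a harmonic polynomial of bidegree $(k,k)$; see~\cite{BGM}. Thus the real eigenfunctions with $k=0,1$ span
\[
V=\{\,Q(Z)/|Z|^2\;:\;Q\text{ is a Hermitian form on }\C^{n+1}\,\}.
\]

Every metric on $H$ is $h/u$ for a positive function $u$, and its curvature is
\[
\omega_u=\omega+\bb\pa\bar\pa\log u.
\]
When $\omega_u>0$, let $\cA(u)$ be the coefficient $a_{n+1}$ of $h/u$. By Theorem~\ref{lu}, it involves $\nabla^iR$ only for $i\leq2n$, and $\nabla^iR$ involves at most $i+4$ derivatives of $u$. Hence
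\begin{equation}\label{jet}
\cA(u)(z)=\Phi\big(z,j^{2n+4}u(z)\big),
\end{equation}
where $j^{2n+4}u$ is the jet of order $2n+4$, and $\Phi$ is smooth on the open set of jets with $u>0$ and $\omega_u>0$. So
\[
\cL f=\frac{d}{dt}\Big|_{t=0}\cA(1+tf)
\]
is a linear differential operator. It commutes with the action of $U(n+1)$, because $\cA$ does. The aim of this section is to compute it.

\begin{theorem}\label{lin}
We have
\[
\cL=-\frac{n+1}{(n+2)!}\,(\Delta+n+1)\prod_{j=0}^n\big(\Delta-j(n-j)\big).
\]
\end{theorem}

We first collect some formulas for radial metrics. Put
\[
o=[1,0,\dots,0],\qquad w=\frac{|Z_0|^2}{|Z|^2},\qquad d_m=\frac{(m+n)!}{m!}.
\]
Let $u$ be a smooth positive function of $w\in[0,1]$ with $\omega_u>0$. In affine coordinates $z$ centered at $o$, let $r=|z|^2$, so that $w=1/(1+r)$. The form $\omega_u$ has the potential $\psi(r)=\log(u/w)$, and $\omega_u^n$ gives the ball $\{|z|^2\leq r\}$ the mass $(r\psi'(r))^n$. Since $r\pa_r=-w(1-w)\pa_w$, this says that
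\begin{equation}\label{vol}
\int_M g(w)\,\omega_u^n=-\int_0^1g\,\pa_w(\tau^n)\,dw,\qquad
\tau=(1-w)\Big(1-\frac{w\,\pa_wu}{u}\Big),
\end{equation}
for all continuous $g$. At $u=1$ this is a beta integral, and its first variation there gives $\Delta=w(1-w)\pa_w^2+(1-(n+1)w)\pa_w$ on functions of $w$. Hence
\begin{equation}\label{wm}
\int_Mw^m\,dV=\frac1{d_m},\qquad \Delta w^m=m^2w^{m-1}-m(m+n)w^m.
\end{equation}

The metric $h/u$ is invariant under the diagonal torus, so the monomials of degree $m$ are an orthogonal basis of $H^0(M,H^m)$. Only $Z_0^m$ is nonzero at $o$, and its pointwise squared norm is $(w/u)^m$. Therefore the Bergman potential of $h/u$ satisfies
\begin{equation}\label{center}
\frac1{B_m(o)}=\int_M\Big(\frac{w\,u(o)}{u}\Big)^m\frac{\omega_u^n}{n!}.
\end{equation}
For $u=1$, homogeneity now gives $B_m\equiv d_m$. This is a polynomial in $m$, so $\cA(1)=0$.

In the next two lemmas, $f$ is a real polynomial in $w$ with $\Delta f=-\lambda f$, and
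\[
J(m)=d_m^2\int_Mf\,w^m\,dV.
\]
By~\eqref{wm}, $J$ is a rational function of $m$, and $J(m)=f(o)m^n+O(m^{n-1})$.

\begin{lemma}\label{var}
The number $\cL f(o)$ is the coefficient of $m^{-1}$ in the expansion of $(m+\lambda)J(m)$ at $m=\infty$.
\end{lemma}

{\bf Proof.} Let $N_m(t)$ be the right hand side of~\eqref{center} for $u=1+tf$. For small $t$, the map $w\mapsto\xi=w\,u(o)/u$ is a diffeomorphism of $[0,1]$ that depends smoothly on $t$. By~\eqref{vol} there is a smooth function $G$, independent of $m$, such that
\[
N_m(t)=\int_0^1\xi^m\,G(\xi,t)\,d\xi\;\sim\;\sum_{j\geq0}\frac{(-1)^j\,\pa_\xi^jG(1,t)}{(m+1)\cdots(m+j+1)}.
\]
The expansion comes from repeated integration by parts. The same formula holds with $\pa_tG$ in place of $G$. So the expansion of $N_m'(0)$ is the termwise derivative of the expansion of $N_m(t)$.

By~\eqref{center}, the expansions of $B_m(o)$ and $N_m(t)$ are inverse to each other as formal Laurent series in $1/m$. Their coefficients are smooth in $t$. Differentiating this formal identity at $t=0$, where $B_m=d_m$, shows that $\cL f(o)$ is the coefficient of $m^{-1}$ in $-d_m^2N_m'(0)$. Directly from~\eqref{center},
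\[
-d_m^2N_m'(0)=-d_m^2\int_M\big(mf(o)-mf+\Delta f\big)w^m\,dV=(m+\lambda)J(m)-mf(o)d_m.
\]
The last term is a polynomial in $m$ and does not contribute.
\qed

\medskip

To find this coefficient, we expand in the rational functions
\[
e_j(m)=\frac{(m+n)!}{(m+j)!}=m^{n-j}\big(1+O(1/m)\big),\qquad j\geq-1,
\]
in place of the powers of $m$. They satisfy
\begin{equation}\label{ej}
(m+j)\,e_j(m)=e_{j-1}(m)=(m+n)\,e_j(m-1),\qquad j\geq0.
\end{equation}

\begin{lemma}\label{rec}
The expansion of $J$ at $m=\infty$ is $\sum_{j\geq0}c_je_j$, where
\[
c_0=f(o),\qquad c_{j+1}=-\frac{\lambda+j(n-j)}{j+1}\,c_j.
\]
\end{lemma}

{\bf Proof.} Since $J(m)=f(o)m^n+O(m^{n-1})$, there is a unique expansion of this form, and $c_0=f(o)$. Integrate the second identity of~\eqref{wm} against $f$, and use the symmetry of $\Delta$ and the relation $m\,d_m=(m+n)\,d_{m-1}$. The result is
\begin{equation}\label{diff}
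(m+n)^2J(m-1)-m(m+n)J(m)+\lambda J(m)=0.
\end{equation}
By~\eqref{ej},
\[
(m+n)^2e_j(m-1)-m(m+n)e_j(m)=j(m+n)e_j=j\,e_{j-1}+j(n-j)\,e_j.
\]
So the coefficient of $e_j$ in~\eqref{diff} is $(j+1)c_{j+1}+(\lambda+j(n-j))c_j$, and it must vanish.
\qed

\medskip

{\bf Proof of Theorem~\ref{lin}.} It suffices to compare the two operators on a real eigenfunction $f$, say $\Delta f=-\lambda f$. Both commute with the transitive group $U(n+1)$, so it suffices to do this at $o$. Averaging $f$ over the stabilizer $U(1)\times U(n)$ of $o$ changes neither $f(o)$ nor $\cL f(o)$. The average satisfies the same eigenvalue equation and is a polynomial in $w$. Thus we may assume that the two lemmas apply to $f$.

By~\eqref{ej}, $(m+\lambda)e_j=e_{j-1}+(\lambda-j)e_j$. Now $e_j$ is a polynomial for $j\leq n$, while $e_{n+1}=1/(m+n+1)$ and $e_j=O(m^{-2})$ for $j\geq n+2$. So the coefficient of $m^{-1}$ in $(m+\lambda)J(m)$ is its coefficient of $e_{n+1}$. Lemmas~\ref{var} and~\ref{rec} give
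\begin{align*}
\cL f(o)&=c_{n+2}+(\lambda-n-1)c_{n+1}=\frac{n+1}{n+2}\,(\lambda-n-1)\,c_{n+1}\\
&=(-1)^{n+1}\frac{n+1}{(n+2)!}\,(\lambda-n-1)\prod_{j=0}^n\big(\lambda+j(n-j)\big)\,f(o).
\end{align*}
This is the asserted formula.
\qed

\medskip

We write $\|\cdot\|_W$ for the norm of the Sobolev space $W^{2n+4,2}(M)$. The letter $C$ denotes constants that depend only on $n$.

\begin{cor}\label{coer}
The operator $\cL$ vanishes on $V$. For every smooth real function $v$ that is $L^2$-orthogonal to $V$,
\[
\|v\|_W\leq C\,\|\cL v\|_{L^2}.
\]
\end{cor}

{\bf Proof.} The formula for $\cL$ contains the factors $\Delta$ and $\Delta+n+1$, so $\cL V=0$. On $V^\perp$ the eigenvalues of $-\Delta$ satisfy $\lambda\geq2n+4$, so $\lambda-n-1\geq\lambda/2$. Also $\lambda+j(n-j)\geq\lambda$ for $0\leq j\leq n$. The corresponding eigenvalue of $\cL$ therefore has absolute value at least $C^{-1}(1+\lambda)^{n+2}$. Finally, $\|(1-\Delta)^{n+2}v\|_{L^2}$ is a norm equivalent to $\|v\|_W$.
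\qed

\begin{rem}
The second identity of~\eqref{wm}, and the recursion in $m$ obtained by integrating it against an eigenfunction, appear in \cite[\S6]{LT}. The quotient $J(m)/d_m$ is the Berezin transform of $f$ at $o$. The eigenvalues of that transform are classical~\cite{Be,Zh}, and they are the basis of~\cite{LPZ,LS}. Lemma~\ref{rec} amounts to writing them by Gauss's summation formula. The orthogonality of monomials behind~\eqref{center} is a standard tool for toric metrics; see, for example,~\cite{SZ}.
\end{rem}

\begin{rem}
As a check, let $n=1$. Then $a_2=\frac13\Delta\rho$ by~\cite{Lu}, and the variation of the scalar curvature $\rho$ is $-\Delta(\Delta+2)f$. This gives $\cL=-\frac13\Delta^2(\Delta+2)$, in agreement with Theorem~\ref{lin}.
\end{rem}

\section{The proof of the main theorem}

We now use the fact that the standard solutions form an open subset of $V$.

\begin{lemma}\label{flat}
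If $q\in V$ is positive, then $\omega_q=T^*\omega$ for an automorphism $T$ of $\cp$, and $\cA(q)=0$.
\end{lemma}

{\bf Proof.} A positive definite Hermitian form can be written as $|TZ|^2$ with $T\in GL(n+1,\C)$. Then $q=|TZ|^2/|Z|^2$, and $\omega_q=\bb\pa\bar\pa\log|TZ|^2=T^*\omega$. As $a_{n+1}$ is a curvature invariant, $\cA(q)=\cA(1)\circ T=0$.
\qed

\medskip

{\bf Proof of Theorem~\ref{main}.} Put $u=h/h'$. For small $\eps$ we have $\|u-1\|_{C^{2n+4}}\leq C\eps$, and $\cA(u)=0$ by Proposition~\ref{log}. Decompose $u$ orthogonally in $L^2$:
\[
u=q+v,\qquad q\in V,\quad v\perp V.
\]
The space $V$ is finite dimensional and contains $1$, so
\[
\|q-1\|_{C^{2n+4}}\leq C\|q-1\|_{L^2}\leq C\|u-1\|_{L^2}\leq C\eps.
\]
In particular $q>0$, and $\cA(q)=0$ by Lemma~\ref{flat}. Hence
\[
0=\cA(q+v)-\cA(q)=\int_0^1\frac{d}{ds}\cA(q+sv)\,ds.
\]
By~\eqref{jet}, the integrand is a linear differential operator of order at most $2n+4$ applied to $v$. Its coefficients are smooth functions of the $(2n+4)$-jet of $q+sv$, and at the jet of $1$ they are the coefficients of $\cL$. Since $\|q+sv-1\|_{C^{2n+4}}\leq C\eps$ for $0\leq s\leq1$, they differ from those of $\cL$ by at most $C\eps$. It follows that $\|\cL v\|_{L^2}\leq C\eps\|v\|_W$. By Corollary~\ref{coer},
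\[
\|v\|_W\leq C\eps\,\|v\|_W.
\]
If $C\eps<1$, then $v=0$. Thus $u=q$, and $\omega_{h'}=T^*\omega_{FS}$ by Lemma~\ref{flat}. We take $F=T^{-1}$.
\qed

\section{The case of pinched metrics}

In this section, we prove Theorem~\ref{pinch}. We use the following consequence of the Gagliardo--Nirenberg inequalities, which goes back to Moser~\cite{Mo}. If $\gamma$ is a smooth tensor on $\cp$ and $l=l_1+\cdots+l_r$ with all $l_i\geq0$, then
\begin{equation}\label{moser}
\big\|\,|\nabla^{l_1}\gamma|\cdots|\nabla^{l_r}\gamma|\,\big\|_{L^2}\leq C_{l,r}\,\|\gamma\|_{C^0}^{r-1}\,\|\gamma\|_{W^{l,2}}.
\end{equation}
This is trivial for $l=0$. For $l\geq1$ it follows from H\"older's inequality and the estimate
\[
\|\nabla^j\gamma\|_{L^{2l/j}}\leq C_l\,\|\gamma\|_{C^0}^{1-j/l}\,\|\gamma\|_{W^{l,2}}^{j/l},\qquad 0\leq j\leq l,
\]
for which see \cite[\S12]{Ha}.

\medskip

{\bf Proof of Theorem~\ref{pinch}.} Again $u=h/h'$ satisfies $\cA(u)=0$. Multiplying $u$ by a constant changes neither $\omega_u$ nor $\cA(u)$, so we may assume $\int_M\log u\,dV=0$. Since $|\Delta\log u|\leq n\eps$ and the Green function is integrable, $\|u-1\|_{C^0}\leq C\eps$.

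Let $P_V$ be the orthogonal projection to $V$, and let $q=P_Vu$. As in \S4, $\|q-1\|_{C^{2n+4}}\leq C\eps$ and $\cA(q)=0$. Put
\[
\ph=\log(u/q),\qquad \gamma=\omega_u-\omega_q=\bb\pa\bar\pa\ph.
\]
Then $\|\ph\|_{C^0}+\|\gamma\|_{C^0}\leq C\eps$. The function $u-q=q(e^\ph-1)$ is orthogonal to $V$, and it differs from $\ph$ by at most $C\eps|\ph|$ pointwise. Hence $\|P_V\ph\|_W\leq C\eps\|\ph\|_{L^2}$. Applying Corollary~\ref{coer} to $\ph-P_V\ph$, we get
\begin{equation}\label{last}
\|\ph\|_W\leq C\|\cL\ph\|_{L^2}+C\eps\|\ph\|_W.
\end{equation}

It remains to estimate $\cL\ph$. We work in a fixed finite set of coordinate charts, and write $g$ for the matrix of the \ka metric. The tensor $\nabla^iR$ is a polynomial in $g^{-1}$ and the derivatives of $g$, with $i+2$ derivatives in each monomial. Passing to a unitary frame only brings in smooth functions of $g$. By Theorem~\ref{lu}, $a_{n+1}$ is therefore a finite sum of terms
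\[
b(g)\,\pa^{I_1}g\cdots\pa^{I_k}g,\qquad |I_1|+\cdots+|I_k|=2n+2,
\]
where $b$ is smooth on the positive Hermitian matrices.

Let $g_q$ be the matrix of $\omega_q$. Substitute $g=g_q+\gamma$, write $b(g)=b(g_q)+b'(g_q)\gamma+O(|\gamma|^2)$, and multiply out. The total is $\cA(u)=0$, and the terms free of $\gamma$ add up to $\cA(q)=0$. The terms linear in $\gamma$ give the linearization at $\omega_q$. This differs from $\cL\ph$ by at most $C\eps\sum_{l\leq2n+2}|\nabla^l\gamma|$, since $\|q-1\|_{C^{2n+4}}\leq C\eps$. The remaining terms are bounded by a finite sum of products $C|\nabla^{l_1}\gamma|\cdots|\nabla^{l_r}\gamma|$ with $r\geq2$ and $l_1+\cdots+l_r\leq2n+2$. By~\eqref{moser},
\[
\|\cL\ph\|_{L^2}\leq C\eps\,\|\gamma\|_{W^{2n+2,2}}\leq C\eps\,\|\ph\|_W.
\]
For small $\eps$, this and~\eqref{last} force $\ph=0$. So $u=q$, and Lemma~\ref{flat} completes the proof.
\qed

\end{document}
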